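\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{definition}{Definition}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\dss}{\mathbf D}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Thin film equations of arbitrary order]{Finite speed of propagation and waiting times for thin film equations of arbitrary order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The degenerate parabolic equations $\partial_tu=(-1)^m\partial_x(u^n\partial_x^{2m+1}u)$ of Bernis and Friedman admit non-negative solutions at every order. For all $m\ge1$ and $0<n<2$, we construct global solutions that propagate with finite speed. Their support spreads at the self-similar rate $t^{1/(n+2m+2)}$, with matching upper and lower bounds, and flat initial data exhibit a waiting time. The estimates rest on a single entropy, localized with weights that depend on the Lagrangian mass coordinate. For such weights, the error terms are polynomial in the derivatives of $u$, however high the order. They allow us to bound the mass that crosses a point by the entropy dissipated nearby, and an iteration of Stampacchia type concludes the argument.
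\end{abstract}

\maketitle

\section{Introduction}

\subsection{The evolution equations and their free boundaries}
This paper is concerned with the support of non-negative solutions to
\begin{align}\label{eq:TF}
 \partial_tu=(-1)^m\partial_x\big(u^n\partial_x^{2m+1}u\big),\qquad u(0,\cdot)=u_0,
\end{align}
on the real line, where $m\ge1$ is any integer and $0<n<2$. For $m=1$, this is the thin film equation. Equations of this type with $m=2$ arise in the oxidation of silicon \cite{King}. The whole family was introduced by Bernis and Friedman \cite{BF}, who constructed non-negative weak solutions on bounded intervals. Formally, \eqref{eq:TF} conserves mass, dissipates the energy $\frac12\int|\partial_x^mu|^2$, and dissipates the entropy $\int G(u)$ at the rate $\int|\partial_x^{m+1}u|^2$, where
\begin{align*}
 G(u)=\frac{u^{2-n}}{(1-n)(2-n)}\quad(n\ne1),\qquad G(u)=u\log u\quad(n=1).
\end{align*}
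The range $n<2$ is the one in which dry regions carry finite entropy.

For $m=1$, the motion of the support is well understood. Finite speed of propagation is due to Bernis \cite{B1} for $0<n<2$; see \cite{B2,HS} for $2\le n<3$ and \cite{BDGG} for several dimensions. Waiting times were established in \cite{DGG}, and criteria in terms of the initial mass distribution are given in \cite{DF}. For $n\ge1$, these proofs use either the one-parameter family of entropies from \cite{BBD,BP} or weighted interpolation inequalities for the energy dissipation. Both tools are tailored to the fourth order.

Much less is known for $m\ge2$. For sixth order equations, we refer to the formal analysis in \cite{FK} and to the results on the support in \cite{Liu,LZ}. A class of degenerate equations of arbitrary order is treated by energy methods in \cite{AT}, and nonlocal variants are studied in \cite{ST}. If $n<1$, then $G$ is positive and superlinear, and the argument of \cite{B1} adapts to any $m$; we include that range, but claim no new idea there. For $1\le n<2$, we know of no earlier proof of finite speed of propagation at arbitrary order.

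The obstruction is the following. If $n>1$, then $G$ is negative, so a localized entropy inequality does not keep the fluid out of a dry region, and one has to estimate the mass flux $u^n\partial_x^{2m+1}u$. If $n=1$, the entropy flux itself contains $u\log u\,\partial_x^{2m+1}u$. Since the entropy controls only $m+1$ derivatives, $m$ derivatives need to be moved onto $u^n$ or $u\log u$. But already for $u=x^2$, the first function is not in $H^m_{\rm loc}$ when $m\ge2n+\frac12$, and the second is not when $m\ge3$.

\subsection{Lagrangian picture}
We get around this with an idea of Fischer and Matthes \cite{FM}. To prove waiting times for discretizations of second and fourth order equations, they localize the entropy with respect to mass instead of position. Write \eqref{eq:TF} as $\partial_tu+\partial_xJ=0$, and define the mass coordinate $M$, up to a constant, by
\begin{align}\label{eq:M}
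 \partial_xM=u,\qquad\partial_tM=-J,\qquad J=(-1)^{m+1}u^n\partial_x^{2m+1}u .
\end{align}
The level sets $\{M=\xi\}$ are the particle trajectories. Let $F=F(t,x,\xi)$ be a weight. In all integrals below, $F$ and its partial derivatives are evaluated at $\xi=M(t,x)$. For smooth positive solutions, and weights that localize the integral,
\begin{align}\label{eq:chain}
 \frac{\mathrm d}{\mathrm dt}\int FG(u)\dd x-\int F_t\,G(u)\dd x
 =\int\big[FG''\partial_xu+F_xG'+F_\xi(uG'-G)\big]J\dd x=\int\Phi_F\,u^{-n}J\dd x,
\end{align}
where
\begin{align}\label{eq:Phi}
 \Phi_F:=F\,\partial_xu+\frac{F_x\,u}{1-n}+\frac{F_\xi\,u^2}{2-n}.
\end{align}
For $n=1$, we require that $F_x=0$ and omit the middle term. The decisive fact is that $\Phi_F$ is a polynomial in $u$ and $\partial_xu$. The last integral in \eqref{eq:chain} can therefore be integrated by parts $m$ times, and equals $-\int\partial_x^m\Phi_F\,\partial_x^{m+1}u\dd x$.

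The iteration in \cite{FM} runs over fixed shells of mass, which is suited to a free boundary at rest. A moving front compresses these shells, so our weights have to be adapted to the solution. For $n=1$, we let the mass levels move such that they remain near a given position. For $n>1$, we select for each mass level a parcel of fluid whose entropy must change substantially before more mass can pass.

\subsection{Entropy solutions}
Let $u\ge0$ and $M$ be continuous on $[0,T]\times\R$, with $\partial_xM=u$. A weight $F\ge0$ is \emph{admissible} if it is of the following kind.
\begin{itemize}
\item For $n\neq1$: $F=F(x,\xi)$ is smooth, and vanishes for large $|x|$.
\item For $n=1$: $F=F(t,\xi)$ lies in $W^{1,1}(0,T;C_b(\R))$, all $\partial_\xi^jF$ are continuous, and there is some $R$ such that $F(t,\xi)=0$ unless $M(t,-R)<\xi<M(t,R)$.
\end{itemize}

\begin{definition}
We call $u$ an \emph{entropy solution} on $[0,T]$ if $u\in L^2(0,T;H^{m+1}_{\rm loc}(\R))$ and the following holds.
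\begin{enumerate}
\item[(i)] $\partial_x^{2m+1}u\in L^2_{\rm loc}(\{u>0\})$. The flux $J$, given by \eqref{eq:M} on $\{u>0\}$ and by zero elsewhere, lies in $L^2(0,T;L^2_{\rm loc}(\R))$, and $\partial_tM=-J$ in distributions.
\item[(ii)] For all admissible $F$ and all $0\le s<t\le T$,
\begin{align}\label{eq:ent}
 \Big[\int FG(u)\dd x\Big]_s^t+\int_s^t\!\!\int\partial_x^m\Phi_F\,\partial_x^{m+1}u\dd x\dd t'\le\int_s^t\!\!\int F_t\,G(u)\dd x\dd t'.
\end{align}
\item[(iii)] If $n=1$, then $\int\varphi J\dd x=-\int\partial_x^m(\varphi u)\,\partial_x^{m+1}u\dd x$ for a.e.\ $t$ and all $\varphi\in C_c^\infty(\R)$.
\end{enumerate}
\end{definition}

Condition (i) is the weak formulation from \cite{BF}. The $H^{m+1}$-regularity implies that $u,\dots,\partial_x^mu$ vanish at the edges of the support at almost every time. This is the analogue of a zero contact angle, and it excludes steady droplets like $(1-x^2)_+^m$.

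\subsection{Results}
Throughout, $m\ge1$ and $0<n<2$, and we abbreviate
\begin{align*}
 N:=n+2m+2,\qquad\beta:=\frac{2m+2}n,\qquad q:=\begin{cases}2&\text{if }n\le1,\\1&\text{if }n>1.\end{cases}
\end{align*}
The initial datum $u_0\in H^m(\R)$ is non-negative and compactly supported, with mass $\bar\mu>0$.

\begin{theorem}\label{thm:exist}
There is a function $u$ with $u(0)=u_0$ that is an entropy solution on every $[0,T]$, has mass $\bar\mu$ at all times, and satisfies
\begin{align}\label{eq:energy}
 \frac12\int|\partial_x^mu(T)|^2\dd x+\iint_{\{u>0,\ t<T\}}u^n|\partial_x^{2m+1}u|^2\dd x\dd t\le\frac12\int|\partial_x^mu_0|^2\dd x .
\end{align}
\end{theorem}

\begin{theorem}\label{thm:speed}
There are constants $c,C>0$, depending only on $m$ and $n$, such that every entropy solution with datum $u_0$ and constant mass $\bar\mu$ satisfies
\begin{align}
 \label{eq:upper}
 \supp u(t)&\subset\big\{x:\operatorname{dist}(x,\supp u(s))\le C\big(\bar\mu^n(t-s)\big)^{1/N}\big\}&&\text{for all }0\le s<t,\\
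 \label{eq:lower}
 \big|\{u(t)>0\}\big|&\ge c\,(\bar\mu^nt)^{1/N}&&\text{for all }t>0.
\end{align}
\end{theorem}

In particular, the rate in \eqref{eq:upper} is optimal.

\begin{theorem}\label{thm:wait}
Let $u$ be as in Theorem \ref{thm:speed}, and let $a$ be the left edge of $\supp u_0$. If
\begin{align*}
 \bar b:=\sup_{r>0}\,r^{-\beta}\Big(\frac1r\int_a^{a+r}u_0^q\dd x\Big)^{1/q}<\infty,
\end{align*}
then $u(t,x)=0$ for all $x\le a$ and $t\le c\,\bar b^{-n}$, where $c>0$ depends only on $m$ and $n$.
\end{theorem}

Data that behave like $(x-a)^p$ near the edge satisfy this condition exactly if $p\ge(2m+2)/n$. For $m=1$, that is the familiar exponent $4/n$, and if also $n>1$, the condition is the mass criterion from \cite{DF}. We make no statement about $n\ge2$, nor about uniqueness of entropy solutions.

\section{Preliminaries on the weights}

\subsection{Notation and symmetries}
We write $\partial$ for $\partial_x$ and set $\gamma:=1/(2m+3)$. Unless stated otherwise, constants $c$ and $C$ depend only on $m$ and $n$. For an interval $A$, let
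\begin{align*}
 \dss_A(t):=\int_A|\partial^{m+1}u(t)|^2\dd x,
\end{align*}
with the value $+\infty$ if $u(t)\notin H^{m+1}(A)$.

The class of entropy solutions is invariant under shifts in time, under addition of constants to $M$, and under the reflection $(u,M)(x)\mapsto(u,-M)(-x)$. It is also invariant under the scaling
\begin{align}\label{eq:scale}
 \tilde u(t,x)=\frac r\mu\,u\big(r^N\mu^{-n}t,\,x_0+rx\big),\qquad\tilde M(t,x)=\frac1\mu M\big(r^N\mu^{-n}t,\,x_0+rx\big).
\end{align}
For $n=1$, scaling adds a multiple of $u$ to $G(u)$. This does not affect \eqref{eq:ent}, since $\int Fu\dd x=\int F\dd\xi$, and likewise for $F_t$.

\subsection{Structure of the dissipation}
Since $u=\partial M$, induction on the number of derivatives shows that
\begin{align}\label{eq:R}
 \partial^m\Phi_F=F\,\partial^{m+1}u+R_F,
\end{align}
where $R_F$ is a linear combination of terms
\begin{align}\label{eq:terms}
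 \big(\partial_x^i\partial_\xi^{j-1}F\big)\,\partial^{k_1}M\cdots\partial^{k_j}M,\qquad k_1,\dots,k_j\ge1,\quad i+k_1+\dots+k_j=m+2,
\end{align}
with $j\ge1$ and $(i,j)\ne(0,1)$. Thus every term in $R_F$ carries a derivative of $F$.

\subsection{GNS inequalities}
The following are instances of the Gagliardo--Nirenberg inequality \cite{Nir}. For $f\in H^{m+1}(\R)\cap L^1(\R)$,
\begin{align}\label{eq:GNR}
 \|\partial^mf\|_{L^2}\le C\|\partial^{m+1}f\|_{L^2}^{1-2\gamma}\|f\|_{L^1}^{2\gamma},\qquad
 \|f\|_{L^\infty}\le C\|\partial^{m+1}f\|_{L^2}^{2\gamma}\|f\|_{L^1}^{1-2\gamma}.
\end{align}
On any bounded interval $A$,
\begin{align}\label{eq:sup}
 \sup_Au\le C\Big(\frac1{|A|}\int_Au\dd x+|A|^{m+\frac12}\dss_A^{1/2}\Big).
\end{align}
If $1\le|A|\le2$ and $\int_Au\le1$, then with $Q:=(1+\dss_A)^{1/2}$,
\begin{align}\label{eq:Q}
 \|u\|_{L^\infty(A)}+\|u\|_{H^{m+1}(A)}\le CQ,\qquad\|u\|_{H^m(A)}\le CQ^{1-2\gamma}.
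\end{align}
The next lemma controls the terms \eqref{eq:terms}. It is proven in the appendix.

\begin{lemma}\label{lem:GNS}
Let $A$ be a bounded interval with $\int_Au\le\nu$, and let $i,k_1,\dots,k_j$ be as in \eqref{eq:terms}. Then
\begin{align*}
 |A|^{-i}\nu^{1-j}\big\|\partial^{k_1}M\cdots\partial^{k_j}M\big\|_{L^2(A)}\le C\big(\dss_A^{1/2}+\nu|A|^{-m-\frac32}\big).
\end{align*}
\end{lemma}

\section{The dissipation estimate}\label{sct:diss}
In this section and the next, $u$ is an entropy solution on $[0,T]$ such that, for some $\eps\in(0,1]$,
\begin{align}\label{eq:normal}
 \sup_{0\le t\le T}\int_{-1}^1u(t)\dd x\le1,\qquad\|u(0)\|_{L^q(-1,1)}\le\eps,\qquad T\le\eps.
\end{align}

\begin{lemma}\label{lem:diss}
Under assumption \eqref{eq:normal}, one has $\int_0^T\dss_{(-3/4,3/4)}\dd t\le C$.
\end{lemma}

\subsection{Preparation}
Set $f(\rho):=\int_0^T\dss_{(-\rho,\rho)}\dd t$. Fix $\frac34\le\rho<\rho'\le1$, and let $\ell:=(\rho'-\rho)/3$. We are going to show that
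\begin{align}\label{eq:hole}
 f(\rho)\le C\big(f(\rho')-f(\rho)\big)+\tfrac12f(\rho')+C\ell^{-p}
\end{align}
for some $p=p(m)$. Adding $Cf(\rho)$ to both sides, as in Widman's hole filling method \cite{Wid}, gives $f(\rho)\le\vartheta f(\rho')+C\ell^{-p}$ with $\vartheta=(C+\frac12)/(C+1)<1$. Lemma \ref{lem:diss} then follows from Lemma \ref{lem:iter} in the appendix.

The weights used below satisfy $0\le F\le1$ and vanish for $|x|\ge\rho'$. For these,
\begin{align}\label{eq:ends}
 -\Big[\int FG(u)\dd x\Big]_0^T\le C.
\end{align}
Indeed, $G(u)\ge-C(1+u)$ and $G(u)\le C(1+u^q)$ for each $n\in(0,2)$, so \eqref{eq:normal} applies.

\subsection{Proof of \eqref{eq:hole} for $n\ne1$}
Let $F=F(x)$ be a cut-off that equals one on $[-\rho,\rho]$, with $|\partial^iF|\le C\ell^{-i}$ for $i\le m+1$. Then $R_F$ is supported in the two intervals $A_\pm=\pm[\rho,\rho']$. Lemma \ref{lem:GNS} with $\nu=1$ yields
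\begin{align*}
 \int|R_F||\partial^{m+1}u|\dd x\le C\big(\dss_{A_+}+\dss_{A_-}+\ell^{-2m-3}\big).
\end{align*}
Insert this, \eqref{eq:R} and \eqref{eq:ends} into \eqref{eq:ent} to obtain \eqref{eq:hole}.

\subsection{Proof of \eqref{eq:hole} for $n=1$}\label{sct:n1}
Now the weight may not depend on $x$. We let it drop from one to zero between two mass levels that stay in $[\rho,\rho']$.

\subsubsection{The moving levels}
Fix $\varrho\in C_c^\infty(0,1)$ with $\varrho\ge0$ and $\int\varrho=1$. Define
\begin{align*}
 \varrho_1(x):=\frac1\ell\varrho\Big(\frac{x-\rho}\ell\Big),\qquad\varrho_2(x):=\varrho_1(x-2\ell),\qquad\xi_i(t):=\int\varrho_iM(t)\dd x .
\end{align*}
Since $M$ is non-decreasing in $x$,
\begin{align}\label{eq:levels}
 M(t,\rho)\le\xi_1(t)\le M(t,\rho+\ell)\le M(t,\rho+2\ell)\le\xi_2(t)\le M(t,\rho').
\end{align}
The gap between the levels is
\begin{align*}
 \nu(t):=\xi_2-\xi_1=\int\kappa u\dd x\in[0,1],\qquad\text{where }\kappa(x):=\int_{-\infty}^x(\varrho_1-\varrho_2)\dd y\ge0 .
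\end{align*}
Every non-negative $\kappa\in C^2(\R)$ satisfies $|\kappa'|^2\le2\|\kappa''\|_\infty\kappa$. Hence $\varrho_i^2\le C\ell^{-2}\kappa$, and the Cauchy--Schwarz inequality gives $\|\varrho_iu\|_{L^1}\le C\ell^{-1}\nu^{1/2}$.

Let $Q:=(1+\dss_{(-\rho',\rho')})^{1/2}$. By \eqref{eq:Q}, $\|\partial^{m+1}(\varrho_iu)\|_{L^2}\le C\ell^{-m-2}Q$. From conditions (i) and (iii), and from \eqref{eq:GNR}, we conclude that $\xi_i\in H^1(0,T)$ and
\begin{align}\label{eq:xidot}
 |\dot\xi_i|=\Big|\int\partial^m(\varrho_iu)\,\partial^{m+1}u\dd x\Big|\le C\ell^{-m-2}Q^{2-2\gamma}\nu^\gamma .
\end{align}

\subsubsection{The weight}
Fix a smooth $\chi:\R\to[0,1]$ that vanishes on $(-\infty,0]$ and equals one on $[1,\infty)$. For $\delta\in(0,1)$, set
\begin{align*}
 \nu_+:=\nu+\delta,\qquad\phi_+(t,\xi):=\chi\Big(\frac{\xi_2-\xi}{\nu_+}\Big),\qquad
 A_+(t):=\big\{x\in[-\rho',\rho']:\xi_1-\delta\le M(t,x)\le\xi_2\big\}.
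\end{align*}
By \eqref{eq:levels}, $A_+$ is an interval of length at least $\ell$, and it carries mass at most $\nu_+\le2$. Let $\nu_-$, $\phi_-$ and $A_-$ be the mirror images of these objects, built on $[-\rho',-\rho]$.

The product $F:=\phi_+\phi_-$ is admissible, and along $\xi=M(t,x)$ it vanishes for $|x|\ge\rho'$. Moreover, $|\partial_\xi^jF|\le C\sum_\pm\nu_\pm^{-j}\mathbf 1_{A_\pm}$ for $1\le j\le m+1$. So Lemma \ref{lem:GNS} gives
\begin{align}\label{eq:Rn1}
 \int|R_F||\partial^{m+1}u|\dd x\le C\sum_\pm\big(\dss_{A_\pm}+\nu_\pm^2\ell^{-2m-3}\big).
\end{align}

Next, we estimate the term with $F_t$. Since $u|\log u|\le C(u^{1-\gamma}+u^{1+\gamma})$, H\"older's inequality and \eqref{eq:Q} show that
\begin{align*}
 \frac1{\nu_+}\int_{A_+}u|\log u|\dd x\le C\big(\nu_+^{-\gamma}+Q^\gamma\big).
\end{align*}
On $[-\rho',\rho']$, we have $|\partial_t\phi_+|\le C(|\dot\xi_1|+|\dot\xi_2|)\nu_+^{-1}\mathbf 1_{A_+}$. The factor $\nu^\gamma$ in \eqref{eq:xidot} compensates $\nu_+^{-\gamma}$. The same applies to $\phi_-$, and thus, by Young's inequality,
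\begin{align}\label{eq:Ft}
 \int|F_t||G(u)|\dd x\le C\ell^{-m-2}Q^{2-\gamma}\le\tfrac12Q^2+C\ell^{-p},
\end{align}
uniformly in $\delta$.

\subsubsection{Conclusion}
Insert \eqref{eq:ends}, \eqref{eq:Rn1} and \eqref{eq:Ft} into \eqref{eq:ent}, and let $\delta\downarrow0$. If $|x|<\rho$ and $u(t,x)>0$, then $M(t,-\rho)<M(t,x)<M(t,\rho)$. At such a point, $F=1$ and $x\notin A_\pm(t)$ once $\delta$ is small. On the set $\{u=0\}$, we have $\partial^{m+1}u=0$ almost everywhere. Hence \eqref{eq:hole} follows by dominated convergence. \qed

\section{The transport estimate}

\begin{lemma}\label{lem:step}
If $\eps=\eps(m,n)\in(0,1)$ is sufficiently small, then \eqref{eq:normal} implies
\begin{align}\label{eq:step}
 \sup_{0\le t\le T}\int_{-1/2}^{1/2}u(t)\dd x\le2^{-1-\beta}.
\end{align}
\end{lemma}

\subsection{Proof of \eqref{eq:step} for $n\le1$}
Let $\zeta\in C_c^\infty(-\frac34,\frac34)$ with $0\le\zeta\le1$ equal one on $[-\frac12,\frac12]$, and let $Q:=(1+\dss_{(-3/4,3/4)})^{1/2}$. For $n<1$, use \eqref{eq:ent} with $F=\zeta$ and discard the term $\zeta|\partial^{m+1}u|^2$. For $n=1$, use (iii) with $\varphi=\zeta'$. In both cases, \eqref{eq:Q} yields
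\begin{align*}
 \int\zeta u(t)^{2-n}\dd x\le\int\zeta u(0)^{2-n}\dd x+C\int_0^TQ^{2-2\gamma}\dd t'\le C\eps^{2-n}+C\eps^\gamma .
\end{align*}
The last step uses H\"older's inequality and Lemma \ref{lem:diss}. Since $2-n\ge1$, Jensen's inequality gives \eqref{eq:step} for small $\eps$. \qed

\subsection{The mass that crosses a point}
Let $1<n<2$ for the rest of this section. The following lemma is the core of the paper. It bounds the time integral of the flux without any pointwise control on $J$.

\begin{lemma}\label{lem:cross}
There is a constant $K=K(m,n)\ge2$ with the following property. Assume \eqref{eq:normal}, let $0<\ell\le\frac18$, and set $\ell_k:=K^{-k}\ell$. Then, for almost every $x_0\in(\frac12,\frac58)$ and all $t^*\in[0,T]$,
\begin{align}\label{eq:cross}
 M(t^*,x_0)-M(0,x_0)\le C\int_{x_0}^{x_0+\ell}u(t^*)\dd x+C\int_0^Tg(t)\dd t,
\end{align}
where
\begin{align*}
 g:=\ell^{-N}+\sum_{k\ge0}\ell_k^{1-n}\dss_{I_k},\qquad I_k:=[x_0,x_0+\ell_k].
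\end{align*}
\end{lemma}

By (i), for almost every $x_0$, the function $y(t):=M(t,x_0)$ is absolutely continuous with $\dot y=-J(\cdot,x_0)$. Fix such an $x_0$, and let $\mu_k(t):=\int_{I_k}u(t)\dd x\le1$. We may assume that $g$ is integrable.

\subsubsection{Proof of \eqref{eq:cross}: regular scales}
Call a pair $(t,k)$ \emph{regular} if
\begin{align*}
 \mu_k(t)>0\qquad\text{and}\qquad\ell_k^{2m+3}\dss_{I_k}(t)\le\mu_k(t)^2 .
\end{align*}
By \eqref{eq:sup}, there is a constant $C_1\ge1$, independent of $K$, such that for regular pairs
\begin{align}\label{eq:flat}
 \sup_{I_k}u(t)\le C_1\mu_k(t)/\ell_k .
\end{align}
Let $\theta:=1/(4C_1)$. Fix $\zeta\in C_c^\infty(\frac\theta2,1)$ with $0\le\zeta\le1$ and $\zeta=1$ on $[\theta,1-\theta]$, and put $\zeta_k(x):=\zeta((x-x_0)/\ell_k)$. For regular pairs, \eqref{eq:flat} implies $\int\zeta_ku\ge\mu_k/2$. Since $n>1$, a second application of \eqref{eq:flat} gives
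\begin{align}\label{eq:content}
 \int\zeta_ku^{2-n}\dd x\ge2c_1\mu_k^{2-n}\ell_k^{n-1},\qquad c_1:=\tfrac14C_1^{1-n}.
\end{align}
We now define $c_2:=c_1^{1/(2-n)}$ and $K:=3C_1/c_2$.

Let $E$ be the set of times at which $u(t,x_0)=0$ or $\dss_{I_0}(t)=\infty$. Then $\dot y=0$ almost everywhere on $E$, so $y(E)$ is a null set. For $t\notin E$, the ratio $\mu_k(t)/\ell_k$ has a positive limit as $k\to\infty$, while $\dss_{I_k}(t)$ stays bounded. Hence $(t,k)$ is regular for all large $k$.

\subsubsection{Proof of \eqref{eq:cross}: choice of a parcel}
Fix a level $z\notin y(E)$ with
\begin{align}\label{eq:z}
 y(0)<z<y(t^*)-3\mu_0(t^*)/c_2 .
\end{align}
If there is no such level, then \eqref{eq:cross} holds already. Let $\tau$ be the \emph{last} time before $t^*$ at which $y(\tau)=z$. Then $y\ge z$ on $[\tau,t^*]$.

Call $(t,k)$ a \emph{candidate} if it is regular, $\tau\le t\le t^*$, and $y(t)\le z+\mu_k(t)$. Since $\tau\notin E$, the pair $(\tau,k)$ is a candidate for large $k$. Choose a candidate $(s,k)$ whose mass $\nu:=\mu_k(s)$ exceeds half the supremum of the masses of all candidates.

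With a fixed smooth $\chi:\R\to[0,1]$ that equals one on $(-\infty,2]$ and vanishes on $[3,\infty)$, define
\begin{align*}
 F(x,\xi):=\zeta_k(x)\,\chi\Big(\frac{\xi-z}\nu\Big),\qquad W(t):=\int Fu(t)^{2-n}\dd x,\qquad U:=\nu^{2-n}\ell_k^{n-1}.
\end{align*}
The weight $F$ is admissible, and $W$ is continuous. At time $s$, we have $M\le z+2\nu$ on $I_k$, so $W(s)\ge2c_1U$ by \eqref{eq:content}. Let $s'$ be the first time in $[s,t^*]$ at which $W=c_1U$, and $s':=t^*$ if there is none. At every $t\in[s,s']$, the bound $W(t)\ge c_1U$ has three consequences.

\begin{enumerate}
\item[(a)] One has $\mu_k(t)\ge c_2\nu$. Indeed, $W\le\mu_k^{2-n}\ell_k^{n-1}$ by H\"older's inequality.

\item[(b)] One has $z\le y(t)<z+3\nu$, and $A(t):=\{x\in I_k:M(t,x)\le z+3\nu\}$ is an interval of length at least $\theta\ell_k/2$ and of mass at most $3\nu$. Indeed, since $W(t)>0$, some point $x\in\supp\zeta_k$ satisfies $M(t,x)<z+3\nu$, and $A(t)$ contains $[x_0,x]$.

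\item[(c)] If $k\ge1$, then $\nu^2\ell_k^{-2m-3}\le C\dss_{I_{k-1}}(t)$. To see this, suppose that $(t,k-1)$ were regular. Then \eqref{eq:flat} would give $\mu_k\le C_1\mu_{k-1}/K$, hence $\mu_{k-1}(t)\ge3\nu$ by (a). By (b), $(t,k-1)$ would be a candidate, in contradiction to the choice of $\nu$. So $(t,k-1)$ is not regular, and $\ell_{k-1}^{2m+3}\dss_{I_{k-1}}>\mu_{k-1}^2\ge c_2^2\nu^2$.
\end{enumerate}

If $s'=t^*$, then (a) and (b) give $y(t^*)<z+3\mu_0(t^*)/c_2$, which contradicts \eqref{eq:z}. Therefore $s'<t^*$ and $W(s')=c_1U$.

\subsubsection{Proof of \eqref{eq:cross}: the cost of removing the parcel}
For $t\in[s,s']$, the weight and its derivatives vanish outside $A(t)$, and $|\partial_x^i\partial_\xi^jF|\le C\ell_k^{-i}\nu^{-j}$ for the orders that occur in \eqref{eq:terms}. By (b) and Lemma \ref{lem:GNS},
\begin{align*}
 \Big|\int\partial^m\Phi_F\,\partial^{m+1}u\dd x\Big|\le C\big(\dss_{I_k}+\nu^2\ell_k^{-2m-3}\big)\le C\ell_k^{n-1}g(t).
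\end{align*}
The second inequality follows from (c) if $k\ge1$, and from $\nu\le1$ if $k=0$.

As $G(u)$ is a negative multiple of $u^{2-n}$, the entropy inequality \eqref{eq:ent} limits the decrease of $W$:
\begin{align*}
 c_1\nu^{2-n}\ell_k^{n-1}\le W(s)-W(s')\le C\ell_k^{n-1}\int_s^{s'}g\dd t .
\end{align*}
Since $\nu\le1$ and $n>1$, it follows that
\begin{align}\label{eq:paid}
 \nu\le C\int_s^{s'}g\dd t.
\end{align}

\subsubsection{Proof of \eqref{eq:cross}: conclusion}
Let $\Gamma$ be the image of the measure $g\dd t$ on $[0,T]$ under $y$. By (b), $y$ maps $[s,s']$ into $[z,z+3\nu]$. So \eqref{eq:paid} shows that for almost every $z$ in the interval \eqref{eq:z}, there is some $\nu>0$ with
\begin{align*}
 \Gamma\big([z,z+3\nu]\big)\ge\nu/C .
\end{align*}
By the weak type $(1,1)$ inequality for the maximal function of $\Gamma$, the set of all such $z$ has measure at most $C\,\Gamma(\R)=C\int_0^Tg\dd t$. This bounds the length of the interval \eqref{eq:z}, which is \eqref{eq:cross}. \qed

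\subsection{Proof of \eqref{eq:step} for $n>1$}
Average \eqref{eq:cross} over $x_0\in(\frac12,\frac58)$. By Fubini's theorem,
\begin{align*}
 \int_{1/2}^{5/8}\mu_0(t^*)\dd x_0\le\ell,\qquad\int_{1/2}^{5/8}\dss_{I_k}\dd x_0\le\ell_k\dss_{(1/2,3/4)}.
\end{align*}
Since $n<2$, we have $\sum_k\ell_k^{2-n}\le C\ell^{2-n}$. With Lemma \ref{lem:diss} and the monotonicity of $M$ in $x$, we arrive at
\begin{align*}
 M(t^*,\tfrac12)\le M(0,1)+C\big(\ell^{2-n}+\eps\ell^{-N}\big).
\end{align*}
The reflected solution gives the corresponding lower bound on $M(t^*,-\frac12)$. Therefore
\begin{align*}
 \int_{-1/2}^{1/2}u(t^*)\dd x\le\eps+C\big(\ell^{2-n}+\eps\ell^{-N}\big).
\end{align*}
Choosing first $\ell$ and then $\eps$ small proves \eqref{eq:step}. \qed

\section{Propagation of the support}

\subsection{The Stampacchia iteration}
From now on, $\eps$ is the constant from Lemma \ref{lem:step}. We iterate that lemma over dyadic scales, in the explicit form used in \cite{DF,FM}.

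\begin{lemma}\label{lem:zero}
Let $u$ be an entropy solution on $[0,T]$. Let $x_0\in\R$ and $r,\mu>0$ satisfy
\begin{align*}
 \sup_{0\le t\le T}\int_{x_0-r}^{x_0+r}u(t)\dd x\le\mu,\qquad T\mu^n\le\eps r^N,
\end{align*}
and assume that
\begin{align}\label{eq:data}
 \Big(\frac1\rho\int_{x_0-\rho}^{x_0+\rho}u(0)^q\dd x\Big)^{1/q}\le\eps\,\frac\mu r\Big(\frac\rho r\Big)^\beta\qquad\text{for all }\rho\in(0,r].
\end{align}
Then $u(t,x_0)=0$ for all $t\in[0,T]$.
\end{lemma}

\begin{proof}
Set $r_j:=2^{-j}r$ and $\mu_j:=2^{-j(1+\beta)}\mu$. Since $n(1+\beta)=N$, we have $T\mu_j^n\le\eps r_j^N$ for all $j$. Suppose that the mass in $(x_0-r_j,x_0+r_j)$ is at most $\mu_j$ throughout $[0,T]$; this is true for $j=0$. After the scaling \eqref{eq:scale} with $r_j$ and $\mu_j$, assumption \eqref{eq:normal} holds, so Lemma \ref{lem:step} gives the same statement for $j+1$. As $\mu_j/r_j\to0$ and $u$ is continuous, the claim follows.
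\end{proof}

\subsection{End of the proof of Theorem \ref{thm:speed}}
For \eqref{eq:upper}, apply Lemma \ref{lem:zero} on the time interval $[s,t]$, with $\mu=\bar\mu$ and $r^N=\bar\mu^n(t-s)/\eps$. Condition \eqref{eq:data} is trivially satisfied at every $x_0$ of distance at least $r$ from $\supp u(s)$.

For \eqref{eq:lower}, we may assume $\bar\mu=1$ by scaling. We first note that
\begin{align}\label{eq:global}
 \Big[\int G(u)\dd x\Big]_s^t\le-\int_s^t\dss_\R\dd t'.
\end{align}
For $n\ne1$, this is \eqref{eq:ent} with a weight $F(x)$ that equals one near the support, which is bounded by \eqref{eq:upper}. For $n=1$, use the weights from Section \ref{sct:n1}, with $\ell=1$ and with $\rho$ so large that the support stays in $(-\rho,\rho)$. Then $F_t=0$ and $\nu_\pm=\delta$, and the time integral of \eqref{eq:Rn1} tends to zero as $\delta\downarrow0$.

Let $\lambda(t)$ be the power mean of order $n-1$ of $1/u(t)$ with respect to the probability measure $u(t)\dd x$, that is, the geometric mean if $n=1$. It is positive and continuous in $t$. Since $n-1<1$,
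\begin{align*}
 \|u(t)\|_{L^\infty}^{-1}\le\lambda(t)\le\big|\{u(t)>0\}\big|.
\end{align*}
Hence $\dss_\R\ge c\lambda^{-2m-3}$ by \eqref{eq:GNR}. Moreover, $\int G(u)\dd x=H(\lambda)$ for a function $H$ with $H'(\lambda)=-\lamb^{n-2}/(2-n)$. By \eqref{eq:global}, the lower right Dini derivative of $\lambda^N$ is at least $c$ at all times. So $\lambda(t)^N\ge ct$, which proves \eqref{eq:lower}. \qed

\subsection{End of the proof of Theorem \ref{thm:wait}}
Let $x_0\le a$. Set $\mu:=\bar b\,r^{1+\beta}/\eps$, with $r$ so large that $\mu\ge\bar\mu$. Since $u_0$ vanishes to the left of $a$, condition \eqref{eq:data} holds by the definition of $\bar b$. The condition $T\mu^n\le\eps r^N$ reduces to $T\le\eps^{1+n}\bar b^{-n}$. Now apply Lemma \ref{lem:zero}. \qed

\section{Construction of entropy solutions}
In this section, we prove Theorem \ref{thm:exist}. We first construct periodic entropy solutions on $[0,T]$ for a non-negative, non-trivial datum $u_0\in H^m(\mathbb T)$, where $\mathbb T=\R/L\mathbb Z$. Constants may now depend on $u_0$, $L$, $T$ and $F$.

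\subsection{The regularized problem}
Changing the mobility would destroy the polynomial structure of \eqref{eq:Phi}. We therefore enforce positivity with a singular potential, as in \cite{BGW}. For $\eta\in(0,1)$, consider
\begin{align}\label{eq:reg}
 \partial_tu_\eta+\partial J_\eta=0,\qquad u_\eta^{-n}J_\eta=(-1)^{m+1}\partial^{2m+1}u_\eta-6\eta u_\eta^{-4}\partial u_\eta,
\end{align}
with smooth periodic data $u_\eta(0)\ge\eta^{1/4}$ that converge to $u_0$ in $H^m(\mathbb T)$. Define $M_\eta$ on $[0,T]\times\R$ by $\partial M_\eta=u_\eta$, $\partial_tM_\eta=-J_\eta$ and $M_\eta(0,0)=0$. Set
\begin{align*}
 w_\eta:=\sqrt\eta/u_\eta,\qquad h_\eta:=u_\eta^{-n/2}J_\eta.
\end{align*}
Smooth positive solutions exist locally in time. They conserve mass and satisfy
\begin{align}\label{eq:regen}
 \frac{\mathrm d}{\mathrm dt}\int_{\mathbb T}\Big(\frac12|\partial^mu_\eta|^2+w_\eta^2\Big)&=-\int_{\mathbb T}h_\eta^2,&
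 \frac{\mathrm d}{\mathrm dt}\int_{\mathbb T}G(u_\eta)&=-\int_{\mathbb T}\big(|\partial^{m+1}u_\eta|^2+6|\partial w_\eta|^2\big).
\end{align}
Note that $\int w_\eta(0)^2\le L\sqrt\eta$. The first identity bounds $u_\eta$ in $L^\infty(H^m)\cap H^1(H^{-1})$, hence in $C^{1/2}$ in space and $C^{1/8}$ in time. Together with the bound on $\eta\int u_\eta^{-2}$, this gives $u_\eta\ge c(\eta)>0$. So $M_\eta$ solves a uniformly parabolic equation with H\"older continuous coefficients, and Schauder estimates extend the solution to $[0,T]$, as in \cite{BF}.

\subsection{Compactness}
By \eqref{eq:regen}, the following bounds are uniform in $\eta$: $u_\eta$ in $L^\infty(H^m)\cap L^2(H^{m+1})\cap H^1(H^{-1})$, $w_\eta$ in $L^\infty(L^2)\cap L^2(H^1)$, and $h_\eta$ in $L^2$. By \cite{Sim} and interpolation, along a sequence $\eta\to0$,
\begin{align}\label{eq:conv}
 \begin{gathered}
 u_\eta\to u\ \text{ in }C([0,T];C^{m-1}(\mathbb T)),\qquad M_\eta\to M\ \text{ locally uniformly},\\
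 \partial^mu_\eta\to\partial^mu,\qquad\partial^{m+1}u_\eta\rightharpoonup\partial^{m+1}u,\qquad h_\eta\rightharpoonup h\quad\text{in }L^2.
 \end{gathered}
\end{align}
Thus $J_\eta\rightharpoonup J:=u^{n/2}h$, which vanishes on $\{u=0\}$. On compact subsets of $\{u>0\}$, the last term in \eqref{eq:reg} tends to zero in $L^2$, so $J$ is given by \eqref{eq:M} there. This proves (i). The energy inequality \eqref{eq:energy} on $\mathbb T$ follows, for every final time, by lower semicontinuity.

\subsection{The potential disappears in the limit}
We claim that $w_\eta\to0$ in $L^2((0,T)\times\mathbb T)$. Since
\begin{align*}
 \|\partial(w_\eta^2)\|_{L^2}\le2\|w_\eta\|_{L^\infty}\|\partial w_\eta\|_{L^2}\le C\|w_\eta\|_{H^1}^{3/2},
\end{align*}
we may assume that $w_\eta^2\rightharpoonup\pi\ge0$ in $L^{4/3}(0,T;H^1(\mathbb T))$. Clearly, $\pi=0$ on $\{u>0\}$.

Multiply the second equation in \eqref{eq:reg} by $u_\eta$ and by a test function, and note that $-6\eta u_\eta^{-3}\partial u_\eta=3\partial(w_\eta^2)$. Passing to the limit with \eqref{eq:conv}, we find for almost every $t$ and all smooth periodic $\varphi$ that
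\begin{align}\label{eq:stress}
 \int_{\mathbb T}\varphi\,u^{1-n/2}h=-\int_{\mathbb T}\partial^m(\varphi u)\,\partial^{m+1}u+3\int_{\mathbb T}\varphi\,\partial\pi .
\end{align}
Fix such a time at which $\pi(t)$ is continuous and vanishes on $\{u(t)>0\}$. On each component of the open set $\{\pi(t)>0\}$, we have $u(t)=0$. Since $n<2$, \eqref{eq:stress} shows that $\pi(t)$ is constant there. By continuity, such a component would be all of $\mathbb T$, which is impossible because $u(t)$ has positive mass. Hence $\pi=0$, which proves the claim. For $n=1$, \eqref{eq:stress} now becomes (iii).

\subsection{End of the proof of Theorem \ref{thm:exist}}
Let $F$ be admissible for the limit $(u,M)$, and evaluate it at $\xi=M_\eta$. It then has bounded support in $x$, uniformly in $\eta$. For $n=1$, this is because $F$ has compact support in $\xi$, and $M_\eta$ increases by the total mass over each period. By \eqref{eq:chain} and \eqref{eq:reg},
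\begin{align*}
 \frac{\mathrm d}{\mathrm dt}\int FG(u_\eta)+\int\partial^m\Phi_F\,\partial^{m+1}u_\eta-\int F_t\,G(u_\eta)
 =-6\eta\int\Phi_Fu_\eta^{-4}\partial u_\eta\le C\int_{\mathbb T}w_\eta|\partial w_\eta| .
\end{align*}
Here we used that $F\ge0$ and $|\Phi_F-F\partial u_\eta|\le Cu_\eta$. The time integral of the right-hand side tends to zero by the previous step.

On the left-hand side, use \eqref{eq:R}. Each term of $R_F$ contains at most one factor $\partial^mu_\eta$ and no higher derivative, so $R_F$ converges strongly in $L^2$ by \eqref{eq:conv}. The integral of $F|\partial^{m+1}u_\eta|^2$ is lower semicontinuous, and $G(u_\eta)$ converges uniformly. This proves \eqref{eq:ent} for all $s<t$, so $u$ is a periodic entropy solution.

Finally, let $u_0\in H^m(\R)$ be supported in $[-R,R]$. Define $r$ by $\eps r^N=\bar\mu^nT$, and apply the above construction to the periodization of $u_0$ with $L:=2(R+r+1)$. By Lemma \ref{lem:zero} with $\mu=\bar\mu$, the periodic solution vanishes near $x=\pm L/2$ throughout $[0,T]$. Restrict it to $(-L/2,L/2)$ and extend it by zero. The result is an entropy solution on $[0,T]$ with mass $\bar\mu$, and it satisfies \eqref{eq:energy}. Its value at time $T$ is again in $H^m(\R)$ and has compact support. Since (i)--(iii) and \eqref{eq:energy} are preserved under concatenation in time, repeating the construction gives a global solution. \qed

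\appendix
\section{Elementary inequalities}

\begin{proof}[Proof of Lemma \ref{lem:GNS}]
Both sides scale in the same way, so we may assume $|A|=\nu=1$. After subtracting a constant, $0\le M\le1$ on $A$. Let $Q:=1+\|\partial^{m+2}M\|_{L^2(A)}$. The Gagliardo--Nirenberg inequality \cite{Nir} gives
\begin{align*}
 \|\partial^kM\|_{L^{2(m+2)/k}(A)}\le CQ^{k/(m+2)}\qquad\text{for }1\le k\le m+2.
\end{align*}
Since $k_1+\dots+k_j\le m+2$, H\"older's inequality bounds the $L^2$-norm of the product by $CQ$.
\end{proof}

The last lemma is standard, see e.g.\ \cite[Lemma 6.1]{Giu}.

\begin{lemma}\label{lem:iter}
Let $f\ge0$ be bounded on $[\frac34,1]$, and let $\vartheta\in(0,1)$ and $B,p>0$. If $f(\rho)\le\vartheta f(\rho')+B(\rho'-\rho)^{-p}$ for all $\rho<\rho'$, then $f(\frac34)\le C(\vartheta,p)B$.
\end{lemma}

\begin{proof}
Choose $\sigma\in(0,1)$ with $\sigma^p>\vartheta$, and set $\rho_j:=1-\sigma^j/4$. Then
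\begin{align*}
 f(\rho_0)\le\vartheta^jf(\rho_j)+B\Big(\frac4{1-\sigma}\Big)^p\sum_{i<j}(\vartheta\sigma^{-p})^i,
\end{align*}
and it remains to let $j\to\infty$.
\end{proof}

\end{document}
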